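\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\BB}{\mathbb}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Bx}{\operatorname{Box}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Higher Magic Identities for the Conformal Four-Point Integrals;
the Fishnet Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The magic identities of Drummond, Henn, Smirnov and Sokatchev equate every
box integral to a ladder integral. Caron-Huot and Coronado conjectured a
two-parameter family of higher identities: if one loop is added to the
$a\times b$ fishnet diagram by each of three local moves, the resulting
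$(ab+1)$-loop integrals sum, with signs, to a single determinant of ladder
integrals. We prove this for all $a$ and $b$.

The proof has two parts. We evaluate the fishnet integral with $a+b$ free
parameters in its exponents as an integral over complex $a\times b$ matrices.
We then show that adding a loop amounts to applying a second order
differential operator in these parameters. The first part includes a proof of
the Basso--Dixon formula that uses only absolutely convergent integrals and no
spectral theory. No knowledge of physics is needed.
\end{abstract}

\section{Introduction}

The subject of this paper is identities between planar conformal four-point
integrals. The first such identities were found in \cite{DHSS}: all box
integrals with a given number of loops are equal, and hence equal to the ladder
integral computed in \cite{UD}. Libine interpreted them in terms of
representations of $U(2,2)$ and proved them in the Minkowski metric \cite{L}.

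The ladders form the first row of a two-parameter family, the fishnet
integrals. Basso and Dixon conjectured that the $a\times b$ fishnet integral is
a determinant of ladders \cite{BD}. This was derived by separation of variables
in \cite{DO,BDKKZ}, with completeness of the eigenfunctions as a hypothesis.

Caron-Huot and Coronado \cite{CC} placed both results in one picture. They
conjectured that a certain scattering amplitude in planar $\mathcal N=4$
Yang--Mills theory equals the ``octagon'', a function predicted by
integrability whose expansion consists of determinants of ladders \cite{Co}.
At leading order this is the Basso--Dixon formula. At the next order it yields
a new identity for each $a$ and $b$, the \emph{next-to-fishnet identity}: a sum
of local deformations of the fishnet equals one determinant
(\cite[\S5.3.2]{CC}; see also \cite[\S2.2, \S3.1]{HJLZ}).
As \cite{HJLZ} points out, the higher identities coming from this duality are
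not explained by standard methods such as integration by parts. We know of no
earlier proof of the next-to-fishnet identity.

Our main result, Theorem \ref{magic}, is this identity for all $a$ and $b$.
It rests on Theorem \ref{matrix}, which evaluates a fishnet with variable
exponents as an average of the Harish-Chandra--Itzykson--Zuber integral.
Theorem \ref{matrix} is proved by a recursion that removes one row of the
diagram at a time. To pass to Theorem \ref{magic}, we express the effect of each
added loop through products of two logarithms. A summation by parts over the
diagram then turns the total into second derivatives with respect to the
exponents.

Several ingredients are known. The way the exponents vary comes from Baxter's
$Z$-invariance \cite{Ba}, applied to fishnets in \cite{Z,KO}. The operator
$\mathcal L$ of Subsection \ref{rec-subsect} is a conformal Lax operator in the
sense of \cite{CDI,CKLMZ}, and we use it in the manner of Pasquier and Gaudin
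\cite{PG}. At $\theta=0$, Theorem \ref{matrix} is equivalent to the ``dual
integral'' of \cite{BDKKZ}, and the other ladder determinants are written as
Schur averages for that integral in \cite{DDFM}. Separation of variables for
more general fishnets is developed in \cite{O}.

We work in the Euclidean metric. Theorem \ref{magic} concerns an explicit sum
of integrals. That these integrals exhaust the relevant part of the Yang--Mills
integrand is a separate statement, checked against known data in
\cite{CC,HJLZ}. We do not prove it, and we do not treat the higher orders of
the duality.

Section \ref{statement-section} defines the integrals and states both theorems.
Section \ref{prelim-section} collects integral formulas and settles
convergence. Theorem \ref{matrix} is proved in Section \ref{matrix-section},
and Theorem \ref{magic} in Section \ref{proof-section}.

\section{Fishnet Integrals and Higher Magic Identities}
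\label{statement-section}

\subsection{Some Notations}

We identify $\BB H$ with $\BB R^4$ and write $[XY]=|X-Y|^2$ and
$dV=\pi^{-2}d^4X$. Fix four distinct points $T,L,B,R$ (top, left, bottom,
right). Their conformal invariants $\sigma\in\BB R$ and $\phi\in[0,\pi]$ are
given by
$$
e^{2\sigma}=\frac{[LT][BR]}{[RT][BL]},\qquad
\rho:=2\cosh\sigma-2\cos\phi=\frac{[TB][LR]}{\sqrt{[LT][RT][BL][BR]}}.
$$
We often put $L=0$ and $R=\infty$, which means that factors containing $R$ are
replaced by $1$. Then $e^\sigma=|T|/|B|$, and $\phi$ is the angle between $T$
and $B$. Let
$$
\chi(w)=\frac{\cosh\sigma-\cos\phi}{\cosh\sqrt{\sigma^2+w}-\cos\phi},\qquad
f_p=\int_0^\infty w^{p-1}\chi(w)\,dw .
$$
For positive integers $i_1,\dots,i_a$ with $i_{q+1}-i_q\ge2$, the
\emph{ladder determinant} is
$$
D_{i_1,\dots,i_a}=\frac{\det\bigl(f_{i_q+p-q}\bigr)_{p,q=1}^a}
{\prod_{q} i_q!\,(i_q-1)!}.
$$
In particular, $D_p$ is the $p$-loop ladder function. Finally,
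$\Delta(s)=\prod_{i<j}(s_i-s_j)$.

\subsection{Fishnet Diagrams}

Let $a,b\ge1$ and $n=a+b$. The $a\times b$ fishnet has internal vertices
$X_{ij}$, $1\le i\le a$, $1\le j\le b$. We extend this array by
$$
X_{i0}=B,\quad X_{i,b+1}=T\quad(1\le i\le a),\qquad
X_{0j}=L,\quad X_{a+1,j}=R\quad(0\le j\le b+1).
$$
The edges carry labels $(k,l)$ with $1\le k,l\le n$:
\begin{itemize}
\item the vertical edge $X_{ij}X_{i,j+1}$ ($1\le i\le a$, $0\le j\le b$) has
label $(i+j,\,a+1-i+j)$;
\item the horizontal edge $X_{ij}X_{i+1,j}$ ($0\le i\le a$, $1\le j\le b$) has
label $(i+j,\,a-i+j)$.
\end{itemize}
We write $[e]=[XY]$ for an edge $e=XY$. The four neighbors of an internal
vertex are denoted by $N,E,S,W$. If the edge to $N$ has label $(k,l)$, the
edges to $W,S,E$ have labels $(k-1,l)$, $(k-1,l-1)$, $(k,l-1)$.

For a function $h$ of the vertices, put
$$
I_{a,b}(h)=[TB]^a[LR]^b\int h\prod_e[e]^{-1}\prod_{i,j}dV_{X_{ij}} .
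$$
The fishnet integral is $I_{a,b}(1)$. More generally, let $\theta\in\BB R^n$.
Give an edge with label $(k,l)$ the weight $\nu_e=1+\theta_k-\theta_l$ if it is
vertical and $\nu_e=1-\theta_k+\theta_l$ if it is horizontal. Writing
$\theta_{\le a}=\sum_{k\le a}\theta_k$ and so on, we define
$$
F_{a,b}(\theta)=[TB]^a[LR]^b
\Bigl(\frac{[LT]}{[RT]}\Bigr)^{\theta_{>b}}
\Bigl(\frac{[BR]}{[BL]}\Bigr)^{\theta_{\le a}}
\int\prod_e[e]^{-\nu_e}\prod_{i,j}dV_{X_{ij}} .
$$
The weights at each internal vertex add up to $4$, and $F_{a,b}(\theta)$ depends
on the external points only through $\sigma$ and $\phi$.

\subsection{Adding a Loop}

Let
$$
\Bx(Y_1,Y_2,Y_3,Y_4)=\int\frac{dV_X}{[XY_1][XY_2][XY_3][XY_4]} .
$$
The first move splits an internal vertex $X$ into a two-loop box. This can be
done vertically or horizontally, which multiplies the integrand by one of the
two terms of
$$
\mathcal S_X=[XN][EW]\,\Bx(X,N,E,W)+[XE][NS]\,\Bx(X,E,N,S).
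$$
The other two moves act on an \emph{inner face} $f$, that is, a unit square
whose consecutive corners $Y_1,\dots,Y_4$ are all internal. Both join a new
vertex to the four corners. The second move adds the two diagonals as
numerators. The third deletes a pair of opposite sides and is counted with a
minus sign. Together they multiply the integrand by
$$
\mathcal P_f=\bigl([Y_1Y_3][Y_2Y_4]-[Y_1Y_2][Y_3Y_4]-[Y_1Y_4][Y_2Y_3]\bigr)
\Bx(Y_1,Y_2,Y_3,Y_4).
$$
The \emph{next-to-fishnet sum} is
$$
\mathcal N_{a,b}=I_{a,b}\Bigl(\sum_X\mathcal S_X+\sum_f\mathcal P_f\Bigr).
$$
It is a signed sum of $2ab+3(a-1)(b-1)$ conformal integrals with $ab+1$ loops.
Transposing the diagram shows that $\mathcal N_{a,b}=\mathcal N_{b,a}$.

\subsection{Magic Identities}

\begin{thm}\label{magic}
For all $1\le a\le b$,
$$
\mathcal N_{a,b}=2(a+b-1)\,D_{b-a+1,\;b-a+3,\;\dots,\;a+b-3,\;a+b}.
$$
\end{thm}

For $a=1$ this reads $\mathcal N_{1,b}=2b\,D_{b+1}$, which also follows from
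\cite{DHSS}. For $a=b=2$ it says that a signed sum of eleven five-loop
integrals equals $6D_1D_4-D_2D_3$.

For a Hermitian $n\times n$ matrix $H$, let
$$
\mathcal I(\theta,H)=\int_{U(n)}e^{\tr(\diag(\theta)\,UHU^*)}\,dU,
$$
where $dU$ is the Haar probability measure. Let $dM$ be $\pi^{-ab}$ times
Lebesgue measure on complex $a\times b$ matrices, and let
$c_{a,b}=\prod_{i=1}^a\prod_{j=1}^b(i+j-1)^{-1}$.

\begin{thm}\label{matrix}
If $|\theta_k-\theta_l|<1$ for all $k,l$, then
\begin{equation}\label{matrix-eq}
F_{a,b}(\theta)=c_{a,b}\int\mathcal I(\theta,H)\,\det\chi(MM^*)\,dM,\qquad
H=\begin{pmatrix}2\sigma\cdot 1_a&M\\ M^*&0\end{pmatrix}.
\end{equation}
\end{thm}

By (\ref{andreief}) below, the case $\theta=0$ is the Basso--Dixon formula
$I_{a,b}(1)=D_{b-a+1,\,b-a+3,\dots,\,a+b-1}$ for $a\le b$.

\section{Preliminaries}\label{prelim-section}

\subsection{The Star-Triangle Relation}

Let $g(\nu)=\Gamma(\nu)/\Gamma(2-\nu)$. Then
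$$
g(\nu)g(2-\nu)=1,\qquad g(\nu+1)=\nu(1-\nu)g(\nu),\qquad
g(2-\epsilon)=\epsilon+O(\epsilon^2).
$$
For $0<\nu_i<2$ with $\nu_1+\nu_2+\nu_3=4$, we have \cite{Sy}
\begin{equation}\label{star}
\int\prod_{i=1}^3\frac{g(\nu_i)}{[XY_i]^{\nu_i}}\,dV_X
=[Y_2Y_3]^{\nu_1-2}[Y_1Y_3]^{\nu_2-2}[Y_1Y_2]^{\nu_3-2}.
\end{equation}
Letting $Y_3\to\infty$ gives
\begin{equation}\label{chain}
\int\frac{g(\nu_1)g(\nu_2)\,dV_X}{[XY_1]^{\nu_1}[XY_2]^{\nu_2}}
=\frac{g(\nu_1+\nu_2-2)}{[Y_1Y_2]^{\nu_1+\nu_2-2}}.
\end{equation}
We also need the following well-known consequence.

\begin{lem}\label{starstar}
Let $J(\nu_1,\dots,\nu_4)=\int\prod_i[XY_i]^{-\nu_i}dV_X$, where $0<\nu_i<2$ and
$\sum\nu_i=4$. With $\delta=\nu_1+\nu_2-2$,
$$
g(\nu_2)g(\nu_3)\,[Y_1Y_2]^\delta J(\nu_1,\nu_2,\nu_3,\nu_4)
=g(2-\nu_1)g(2-\nu_4)\,[Y_3Y_4]^\delta J(2-\nu_2,2-\nu_1,2-\nu_4,2-\nu_3).
$$
\end{lem}

\begin{proof}
By symmetry and continuity we may assume $\delta<0$. Use (\ref{star}) to write
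$[XY_1]^{-\nu_1}[XY_2]^{-\nu_2}[Y_1Y_2]^\delta$ as an integral over a new vertex.
Then integrate over $X$ by (\ref{star}).
\end{proof}

\subsection{Convergence}

Consider any graph with positive weights $\nu_e$ whose external vertices lie at
distinct points. For a set $U$ of at least two vertices, let $\nu(U)$ be the
total weight of the edges inside $U$. Call $U$ \emph{good} if
$\nu(U)<2(|U|-1)$. The next lemma is a form of Weinberg's power counting
theorem \cite{W}.

\begin{lem}\label{power}
Fix a configuration of the vertices in which every set of coinciding vertices
is good. Then $\prod_e[e]^{-\nu_e}$ is in $L^{1+\delta}$ near this configuration
for some $\delta>0$. Its norm stays bounded under small changes of the weights,
and when the external endpoints of the edges are moved slightly and
independently.
\end{lem}

\begin{proof}
Only edges that have length zero in the given configuration matter. At a nearby
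configuration, order them by increasing length. Select each edge that closes no
cycle with the earlier ones. For small $\delta,\eta>0$ and every $m$, the total
of $(1+\delta)\nu_e$ over the first $m$ edges is at most $2-\eta$ times the number
selected among them. Summation by parts gives
$\prod[e]^{-(1+\delta)\nu_e}\le\prod_{\rm selected}[e]^{-2+\eta}$. The selected
edges form a forest with at most one external vertex in each tree. Integrating
one leaf at a time gives a uniform bound.
\end{proof}

If the weights at each internal vertex add up to $4$, the integrand is a density
on the sphere $\BB H\cup\{\infty\}$. Configurations involving $\infty$ are then
handled by an inversion.

We now enlarge the family of weights on the fishnet. For $\alpha,\beta\in\BB R^n$
and an edge with label $(k,l)$, let
\begin{equation}\label{weights}
\nu_e=1+\alpha_k-\beta_l\quad\text{(vertical)},\qquad
\nu_e=1-\alpha_k+\beta_l\quad\text{(horizontal)}.
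\end{equation}
The sum at each internal vertex is still $4$. Let $\Omega$ be the set where
$|\alpha_k-\beta_l|<1$ for all $k,l$.

\begin{lem}\label{good}
On $\Omega$, every set $U$ with at most one external vertex is good. If
$\alpha_n-\beta_n=1$ and all other inequalities defining $\Omega$ hold, the only
possible exception is $U=\{T,X_{1b},\dots,X_{ab}\}$.
\end{lem}

\begin{proof}
The function $d_U=2(|U|-1)-\nu(U)$ is affine in $(\alpha,\beta)$. Let $U'$ be the
set of internal vertices in $U$, and suppose it consists of $h$ maximal
horizontal segments and of $h'$ maximal vertical ones. It spans $2|U'|-h-h'$
edges. At most $h'$ edges join it to each of $T,B$, and at most $h$ to each of
$L,R$. If $U=U'$, then $h+h'\ge3$. In all cases $d_U(0,0)\ge1$. If $T\in U$,
equality requires $h=1$.

Suppose $\beta=0$ and each $\alpha_k=\pm1$. Then all weights are $0$ or $2$. The
edges of weight $2$ form paths from $\{L,B\}$ to $\{T,R\}$ with disjoint
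interiors. They have no cycle inside $U$, so $d_U\ge0$. The same holds if
$\alpha=0$ and each $\beta_l=\pm1$. After a common translation, every point of
$\overline\Omega$ satisfies $|\beta_l|\le t$ and $|\alpha_k|\le1-t$ for some $t$,
so it is a convex combination of these special points. Hence $d_U\ge0$ on
$\overline\Omega$, and $d_U>0$ on $\Omega$.

If $d_U$ vanishes at a point as in the second statement, then
$d_U=c(1-\alpha_n+\beta_n)$ with $c>0$. The parameter $\alpha_n$ occurs only on
the edges $X_{ab}T$ and $X_{ab}R$, and $\beta_n$ only on $X_{1b}T$ and $X_{1b}L$.
Therefore $c=1$ and $T,X_{ab},X_{1b}\in U$. Then $h=1$, so $U'$ is the top row.
\end{proof}

Thus on $\Omega$ the integral converges, is analytic in $(\alpha,\beta)$, and is
continuous in the external points. Any polynomial in the logarithms $\log[XY]$
may be inserted into it. By the dilogarithm formula for $\Bx$, each term of
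$\mathcal S_X$ and $\mathcal P_f$ is bounded by such a polynomial. So each
integral in $\mathcal N_{a,b}$ converges.

\subsection{Matrix Integrals}

Let $a\le b$, and let $w_1>\dots>w_a$ be the eigenvalues of $MM^*$. The complex
Wishart formula \cite{F} states that
\begin{equation}\label{wishart}
c_{a,b}\int h(w)\,dM=\frac1{\prod_{k=b-a}^{n-1}k!}
\int_{w_1>\dots>w_a>0}h(w)\,\Delta(w)^2\prod_jw_j^{b-a}\,dw_j .
\end{equation}
Let $s_\kappa$ be the Schur polynomial of a partition
$0\le\kappa_1\le\dots\le\kappa_a$. Expanding the determinants $\Delta(w)$ and
$\Delta(w)s_\kappa(w)$ gives
\begin{equation}\label{andreief}
c_{a,b}\int s_\kappa(MM^*)\det\chi(MM^*)\,dM
=\frac{\det(f_{i_q+p-q})}{\prod_{k=b-a}^{n-1}k!},\qquad i_q=b-a+2q-1+\kappa_q .
\end{equation}

The Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ} is
$$
\mathcal I(\theta,\diag(s))=\prod_{k=0}^{n-1}k!\cdot
\frac{\det(e^{\theta_ks_j})}{\Delta(\theta)\Delta(s)}.
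$$
Let the last $n-m$ of the $s_j$ tend to zero. For distinct $\theta_k$ we obtain
\begin{equation}\label{K}
\begin{split}
K(\theta;s_1,\dots,s_m)&:=
\frac{\Delta(s)\prod_js_j^{n-m}}{\prod_{k=n-m}^{n-1}k!}\,
\mathcal I\bigl(\theta,\diag(s,0,\dots,0)\bigr)\\
&=\sum_{k_1,\dots,k_m}\;\prod_{j=1}^m
\frac{e^{s_j\theta_{k_j}}}{\prod_{l\notin\{k_1,\dots,k_j\}}(\theta_{k_j}-\theta_l)},
\end{split}
\end{equation}
where the indices $k_1,\dots,k_m$ are distinct.

For $x_1,\dots,x_{2a}$ distinct, write
$\pi_k(x)=\prod_{l\le2a,\,l\ne k}(x_k-x_l)$. By Lagrange interpolation,
\begin{equation}\label{lagrange}
\sum_{k=1}^{2a}\frac{P(x_k)}{\pi_k(x)}=x_{\le2a}+c\qquad\text{if}\quad
P(\xi)=\xi^{2a}+c\,\xi^{2a-1}+\cdots .
\end{equation}

\section{Proof of the Matrix Integral Formula}\label{matrix-section}

\subsection{Symmetry in the Parameters}

Let $\Pi$ be the set of pairs $(k,l)$ that label a vertical edge or satisfy
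$k+l\le a$ or $k+l\ge a+2b+2$. The vertical labels are the pairs with
$|k-l|<a$, $k+l\equiv a+1\pmod2$ and $a+1\le k+l\le a+2b+1$. So $\Pi$ is
invariant under $(k,l)\mapsto(l,k)$ and under $(k,l)\mapsto(n+1-l,n+1-k)$. With
the weights (\ref{weights}), define on $\Omega$
\begin{gather*}
C_{a,b}=\prod_{(k,l)\in\Pi}g(1+\alpha_k-\beta_l),\\
G_{a,b}(\alpha,\beta)=C_{a,b}\,
\frac{[LT]^{\alpha_{>b}}[BR]^{\alpha_{\le a}}}{[RT]^{\beta_{>b}}[BL]^{\beta_{\le a}}}
\int\prod_e[e]^{-\nu_e}\prod_{i,j}dV_{X_{ij}} .
\end{gather*}
The first invariance of $\Pi$ gives $C_{a,b}=1$ when $\alpha=\beta$. Hence
$F_{a,b}(\theta)=[TB]^a[LR]^bG_{a,b}(\theta,\theta)$. The definitions also make
sense for $b=0$, where nothing is integrated; in particular
$F_{1,0}(\theta)=e^{2\sigma\theta}$.

\begin{lem}\label{symmetry}
The function $G_{a,b}$ is symmetric in $\alpha$ and, separately, in $\beta$. The
symmetry $\alpha_{d-1}\leftrightarrow\alpha_d$ already holds after integrating
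over the vertices with $i+j=d$.
\end{lem}

\begin{proof}
Let $\delta=\alpha_d-\alpha_{d-1}$. The vertices with $i+j=d$ are pairwise
non-adjacent. Apply Lemma \ref{starstar} at each of them with
$(Y_1,Y_2,Y_3,Y_4)=(W,N,S,E)$. It exchanges $\alpha_{d-1}$ and $\alpha_d$ in the
four weights and in the factors $g$ of the two vertical edges. It also replaces
$[WN]^\delta$ by $[SE]^\delta$. The pair $(S,E)$ of $X_{ij}$ is the pair $(W,N)$
of $X_{i+1,j-1}$, so these factors telescope.

It remains to look at the two ends. For the vertex with smallest $i$, the
integrand contains a power of $[WN]$. It is an edge at $L$ if $d\le b$, the
factor $[LT]^{\alpha_{>b}}$ if $d=b+1$, and an edge at $T$ if $d>b+1$. Up to
terms not involving $\alpha_{d-1},\alpha_d$, its exponent is $\alpha_d$,
$\alpha_d$ and $-\alpha_{d-1}$ respectively. In each case, giving up
$[WN]^\delta$ exchanges $\alpha_{d-1}$ and $\alpha_d$. For the vertex with
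largest $i$, the exponent of $[SE]$ is $-\alpha_d$ if $d\le a$ and
$\alpha_{d-1}$ otherwise. Absorbing $[SE]^\delta$ makes the same exchange.

Finally, unless $(d-1,l)$ and $(d,l)$ label two edges at a vertex with $i+j=d$,
either both lie in $\Pi$ or neither does. So the remaining factors of $C_{a,b}$
are symmetric. The statement for $\beta$ follows from the reflection
$i\mapsto a+1-i$, $L\leftrightarrow R$, $(\alpha,\beta)\mapsto(-\beta,-\alpha)$.
\end{proof}

\begin{cor}\label{transpose}
We have $F_{a,b}(\theta)=e^{2\sigma\theta_{\le n}}F_{b,a}(-\theta)$.
\end{cor}

\begin{proof}
Transposing the diagram exchanges $L\leftrightarrow B$ and $T\leftrightarrow R$,
and preserves $\sigma,\phi$. It produces the $b\times a$ fishnet with
$\alpha_k=-\theta_k$ and $\beta_l=-\theta_{n+1-l}$. For these values $C_{b,a}=1$
by the second invariance of $\Pi$. The external factors of the two integrals
differ by $e^{2\sigma\theta_{\le n}}$. Now reorder $\beta$ by Lemma
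\ref{symmetry}.
\end{proof}

\subsection{Removing a Row}

We write $\alpha^{(k)}$ for $\alpha$ with its $k$-th entry deleted.

\begin{lem}\label{remove}
Let $\alpha_n$ increase to $\beta_n+1$ with the other parameters fixed. Assume
that all other inequalities defining $\Omega$ hold in the limit. Then
$$
G_{a,b}(\alpha,\beta)\to G_{a,b-1}(\alpha^{(n)},\beta^{(n)}),
$$
locally uniformly in the external points.
\end{lem}

\begin{proof}
Put $\epsilon=1+\beta_n-\alpha_n$, $T=0$ and $X_i=X_{ib}$. For $1\le i<a$ let
$$
\kappa_i=1+\alpha_{b+i}-\beta_n,\qquad \nu_i=1-\alpha_{b+i}+\beta_{n-i},\qquad
\delta_i=\beta_{n-i}-\beta_n .
$$
These numbers lie in $(0,2)$, and $\nu_i$ is the weight of $X_iX_{i+1}$.
Comparing the two sets $\Pi$, we find
$$
C_{a,b}/C_{a,b-1}=g(2-\epsilon)\prod_{i<a}g(2-\epsilon-\delta_i)\,g(\kappa_i)\,g(\nu_i)
=O(\epsilon).
$$
By Lemmas \ref{power} and \ref{good}, the complement of any neighborhood of
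$X_1=\dots=X_a=0$ therefore contributes $O(\epsilon)$.

Let $\mu_\epsilon$ be the measure on $\BB H^a$ whose density is $C_{a,b}/C_{a,b-1}$
times the product of the edges inside $\{T,X_1,\dots,X_a\}$. Integrate out
$X_1,\dots,X_{a-1}$ in this order by (\ref{chain}). At step $i$ the weights are
$\kappa_i$ and $\nu_i$, and $\kappa_i+\nu_i-2=\delta_i$. The result is
$$
g(2-\epsilon)\,|X_a|^{2\epsilon-4}\prod_{i<a}g(2-\epsilon-\delta_i)\,g(\delta_i).
$$
The density of $\mu_\epsilon$ depends on $\epsilon$ only through a constant and the
factor $|X_a|^{2\epsilon}$. So in the coordinates $t=|X_a|$, $\omega_i=X_i/t$,
$$
d\mu_\epsilon=(1+o(1))\,2\epsilon\,t^{2\epsilon-1}dt\,dm(\omega)
$$
for a fixed probability measure $m$. Hence the mass of $\{\max|X_i|<r\}$ tends to
$1$ for every $r>0$.

The rest of the integrand, integrated over the lower rows, is continuous at
$X_1=\dots=X_a=0$, $\epsilon=0$; this follows from the uniform $L^{1+\delta}$ bound
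in Lemma \ref{power}. At this point the edges $LX_1$ and $X_aR$ become
$[LT]^{\alpha_b-\alpha_n}[RT]^{\beta_n-\beta_b}$. This turns the external factor
of $G_{a,b}$ into that of $G_{a,b-1}$.
\end{proof}

\subsection{A Recursion}\label{rec-subsect}

In this subsection $L=0$, $R=\infty$ and $b\ge a$. Let $e_k$ be the standard basis
of $\BB R^n$. Let $\Omega'\subset\Omega$ be defined by $\alpha_k<\beta_l$ for all
$k\le2a$ and all $l$. For $(\alpha,\beta)\in\Omega'$ and $k\le2a$, the point
$(\alpha+e_k,\beta)$ lies in $\Omega$.

\begin{lem}\label{contiguity}
On $\Omega'$, for distinct $\alpha_1,\dots,\alpha_{2a}$, the following holds as an
identity of distributions in $B$:
\begin{equation}\label{contig-eq}
\sum_{k=1}^{2a}\frac{G_{a,b}(\alpha+e_k,\beta)}{\pi_k(\alpha)}
=(-1)^a\bigl(\alpha_{\le2a}+a+B\cdot\nabla_B\bigr)G_{a,b}(\alpha,\beta).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the Lax operator.} Give $\BB R^6$ the symmetric bilinear form for
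which the vectors $\hat X=(1,X,|X|^2)$ satisfy $(\hat X,\hat Y)=[XY]$. Put
$\hat\infty=(0,0,1)$, so that $(\hat X,\hat\infty)=1$. For $P\in\BB R^6$ write
$P(X)=(P,\hat X)$ and $P_0=(P,\hat\infty)$. For numbers $A,A'$, define a
differential operator in $X$, bilinear in $P$ and $P'$:
\begin{multline*}
\mathcal L(P,P')=AA'(P,P')-\tfrac14P(X)P'(X)\,\square
+\tfrac12\bigl(AP'(X)\nabla P(X)+A'P(X)\nabla P'(X)\bigr)\cdot\nabla\\
-(A+A'-1)\bigl(AP_0P'(X)+A'P'_0P(X)\bigr).
\end{multline*}
Here $\square$ is the Laplacian on $\BB R^4$. We have
\begin{multline*}
\tfrac14\square\bigl([XY]^{-A}[XY']^{-A'}\bigr)\\
=[XY]^{-A-1}[XY']^{-A'-1}
\bigl((A+A'-1)(A[XY']+A'[XY])-AA'[YY']\bigr).
\end{multline*}
This shows, first, that
$$
\mathcal L(\hat Y,\hat Y')=-\tfrac14[XY]^{1+A}[XY']^{1+A'}\circ\square\circ
[XY]^{-A}[XY']^{-A'}.
$$
Applying it a second time, with exponents $A'$ and $\nu=1-A'$, we get
\begin{equation}\label{lax}
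\mathcal L(\hat Y,P')\bigl(g(\nu)[XY]^A[XZ]^{-\nu}\bigr)
=(\hat Z,P')\,g(\nu+1)[XY]^{A+1}[XZ]^{-\nu-1}
\end{equation}
for $P'=\hat Y'$, and hence for all $P'$. For large $A$ and $-\nu$ the functions
involved are twice differentiable. By analytic continuation, (\ref{lax}) holds as
an identity of distributions in $X$ when $Y\ne Z$, $A>-2$ and $\nu<1$.

\emph{Step 2: the case $b\ge2a$.} Let $X_i=X_{i,2a+1-i}$ and $Y_i=X_{i,2a-i}$ for
$1\le i\le a$, and let $Y_0=0$. Cut the diagram along the $X_i$:
$$
G_{a,b}=\int\Psi(\alpha;X)\,\Psi'(X)\prod_idV_{X_i}.
$$
Here $\Psi$ collects $[BL]^{-\beta_{\le a}}$ and all edges and factors $g$ with
$k\le2a$, integrated over the vertices with $i+j\le2a$. The function $\Psi'$ is
independent of $B$ and of $\alpha_1,\dots,\alpha_{2a}$, and it is locally bounded
below by positive constants. So $\Psi$ is locally integrable in $(X,B)$. By Lemma
\ref{symmetry}, it is symmetric in $\alpha_1,\dots,\alpha_{2a}$.

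Put $\gamma_i=\beta_{3a+2-2i}$ and $\gamma_i'=\beta_{3a+1-2i}$. The variables $X_i$
and $\xi=\alpha_{2a}$ enter $\Psi$ only through the factor
$$
Q(\xi)=\prod_{i=1}^ag(1+\xi-\gamma_i')\,
[X_iY_{i-1}]^{\xi-\gamma_i-1}\,[X_iY_i]^{-1-\xi+\gamma_i'} .
$$
Let $\mathcal L_i$ act on $X_i$, with $A=\xi-\gamma_i-1$ and $A'=\gamma_i'-\xi$.
Summing over dual bases $E_\mu,E^\mu$ of $\BB R^6$, define
$$
\mathcal T(\xi)=\sum\mathcal L_1(\hat0,E_{\mu_1})\,
\mathcal L_2(E^{\mu_1},E_{\mu_2})\cdots\mathcal L_a(E^{\mu_{a-1}},\hat\infty).
$$
Applying (\ref{lax}) for $i=1,\dots,a$ in turn gives
$\mathcal T(\xi)Q(\xi)=Q(\xi+1)$. The operator $\mathcal T(\xi)$ does not involve
$\alpha$. So Fubini's theorem and the symmetry of $\Psi$ give
$$
\mathcal T(\alpha_k)\Psi(\alpha)=\Psi(\alpha+e_k),\qquad k=1,\dots,2a .
$$

Each $\mathcal L_i$ is quadratic in $\xi$ with leading term $-\xi^2(P,P')$. The
coefficient of $\xi$ in $\mathcal L_i(\hat0,\hat\infty)$ is
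$X_i\cdot\nabla_{X_i}+2\gamma_i+3$. Hence
$$
(-1)^a\mathcal T(\xi)=\xi^{2a}
-\xi^{2a-1}\sum_i\bigl(X_i\cdot\nabla_{X_i}+2\gamma_i+3\bigr)+\cdots .
$$
Before $R$ is sent to infinity, $\Psi$ has conformal weight $2+\gamma_i-\gamma_i'$
at $X_i$ and $a$ at $B$. Its weight at $L$ exceeds that at $R$ by
$a+\sum_i(\gamma_i+\gamma_i')$. Therefore $\Psi$ is homogeneous in $(X,B)$ of
degree $-4a-2\sum\gamma_i$. By Euler's identity, the coefficient of $\xi^{2a-1}$
acts on $\Psi$ as $a+B\cdot\nabla_B$. Now (\ref{lagrange}) gives (\ref{contig-eq})
with $\Psi$ in place of $G_{a,b}$. After pairing with a test function of $B$, this
is an equality of locally integrable functions of $X$. Multiply it by $\Psi'$ and
integrate.

\emph{Step 3: the case $a\le b<2a$.} We descend from $b+1$ to $b$. Given
$(\alpha,\beta)\in\Omega'$, append a parameter $\beta_{n+1}$ slightly smaller than
$\min\beta_l$, and let $\alpha_{n+1}$ increase to $\beta_{n+1}+1$. Since $n+1>2a$,
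Lemma \ref{remove} applies to each term of (\ref{contig-eq}).
\end{proof}

Put $\Phi_{a,b}=\rho^{-a}F_{a,b}$, so that
$\Phi_{a,b}(\theta)=|T|^a|B|^aG_{a,b}(\theta,\theta)$.

\begin{prop}\label{recursion}
For $b\ge a$, $0<\phi<\pi$ and small distinct $\theta_k$,
\begin{equation}\label{rec-eq}
(-1)^a\bigl(\theta_{\le2a}-\partial_\sigma\bigr)\Phi_{a,b}(\theta)
=\sum_{k=1}^{2a}\frac{\Phi_{a,b-1}(\theta^{(k)})}{\pi_k(\theta)} .
\end{equation}
\end{prop}

\begin{proof}
For $0\le r\le2a$, let $\Omega_r$ be the convex set where all parameters lie in
$(-\frac14,\frac14)$, $\alpha_k=\beta_k$ for $k\le r$, and $\alpha_k<\beta_l$ for
$r<k\le2a$ and all $l$. We claim that (\ref{contig-eq}) holds on $\Omega_r$ once
$G_{a,b}(\alpha+e_k,\beta)$ is replaced by $G_{a,b-1}(\alpha^{(k)},\beta^{(k)})$ for
each $k\le r$.

For $r=0$ this is Lemma \ref{contiguity}. Assume the claim for $r-1$. Consider a
point of $\Omega_r$ at which $\beta_r$ is strictly the smallest $\beta_l$. It is
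the limit of points of $\Omega_{r-1}$ as $\alpha_r$ increases to $\beta_r$. Lemmas
\ref{symmetry} and \ref{remove} give the limit of the $r$-th term, and the other
terms are continuous. So the claim holds on a nonempty open part of $\Omega_r$.
After denominators are cleared, all terms are analytic on $\Omega_r$, so it holds
throughout.

Take $r=2a$ and $\alpha=\beta=\theta$. Conjugation by $|B|^a$ turns
$a+B\cdot\nabla_B$ into $-\partial_\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{matrix}}

Denote the right side of (\ref{matrix-eq}) by $\hat F_{a,b}(\theta)$, and put
$\hat\Phi_{a,b}=\rho^{-a}\hat F_{a,b}$. For fixed $\sigma$, we have
$$
\mathcal I(\theta,H)=O\bigl(e^{\max|\theta_k-\theta_l|\sum\sqrt{w_j}}\bigr).
$$
So $\hat F_{a,b}$ is analytic in the stated range, and it suffices to treat small
distinct $\theta_k$. Replacing $H$ by $2\sigma-H$ and using $\chi(0)=1$ shows that
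$\hat F$ satisfies the identity of Corollary \ref{transpose}. Also
$\hat F_{1,0}=F_{1,0}$. We argue by induction on $a+b$ and may assume
$b\ge a\ge1$.

We first show that $\hat\Phi$ satisfies (\ref{rec-eq}). Let
$t_j=\sqrt{\sigma^2+w_j}$. The spectrum of $H$ consists of $b-a$ zeros and
$$
s=(\sigma+t_1,\dots,\sigma+t_a,\sigma-t_a,\dots,\sigma-t_1).
$$
We have $\Delta(s)=\Delta(w)^2\prod2t_j$ and $\prod s_j=(-1)^a\prod w_j$. So
(\ref{wishart}) and (\ref{K}) give
\begin{equation}\label{t-int}
\hat\Phi_{a,b}(\theta)=(-1)^{a(b-a)}\int_{t_1>\dots>t_a>|\sigma|}K(\theta;s)
\prod_{j=1}^a\frac{dt_j}{2\cosh t_j-2\cos\phi}.
\end{equation}

Suppose $b>a$. Deleting $\theta_k$ multiplies each term of the sum (\ref{K}) by
$\prod_{j=1}^{2a}(\theta_k-\theta_{k_j})$. By (\ref{lagrange}),
$$
\sum_{k=1}^{2a}\frac{K(\theta^{(k)};s)}{\pi_k(\theta)}
=(\theta_{\le2a}-\partial_\sigma)K(\theta;s),
$$
with the $t_j$ held fixed. Since $K(\theta;s)$ vanishes at $t_a=|\sigma|$,
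differentiating (\ref{t-int}) produces no boundary term. This proves
(\ref{rec-eq}) for $\hat\Phi$.

Suppose $b=a$. Then $\theta_{\le2a}-\partial_\sigma$ annihilates $K$, and only the
boundary term at $t_a=|\sigma|$ remains. There the two middle entries of $s$ are
$2\sigma$ and $0$, in an order that depends on the sign of $\sigma$. Let
$$
s'=(\sigma+t_1,\dots,\sigma+t_{a-1},2\sigma,\sigma-t_{a-1},\dots,\sigma-t_1).
$$
By the antisymmetry of $K$, for either sign,
$$
(-1)^a(\theta_{\le2a}-\partial_\sigma)\hat\Phi_{a,a}(\theta)
=\frac1\rho\int_{t_1>\dots>t_{a-1}>|\sigma|}K(\theta;0,s')
\prod_{j<a}\frac{dt_j}{2\cosh t_j-2\cos\phi}.
$$
By (\ref{K}), $K(\theta;0,s')=\sum_kK(\theta^{(k)};s')/\pi_k(\theta)$. The entries
of $s'$ are the eigenvalues of $H$ for a matrix $M$ of size $a\times(a-1)$, and
$\Delta(s')=\Delta(w)^2\prod2t_jw_j$. Applying (\ref{wishart}) to $M^*$, we see that
the $k$-th term is $\hat\Phi_{a,a-1}(\theta^{(k)})/\pi_k(\theta)$. So
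(\ref{rec-eq}) holds in this case too.

By induction it follows that
$\Phi_{a,b}-\hat\Phi_{a,b}=e^{\sigma\theta_{\le2a}}h(\phi)$ for some function $h$.
To see that $h=0$, regard $B$ as a vertex to be integrated over a neighborhood of
$L=0$, and add an edge $BL$ of weight $7/4$. A set consisting of $L$, $B$ and $m$
internal vertices spans at most $2m$ edges of the fishnet, so it is good for small
$\theta$. Lemmas \ref{power} and \ref{good} show that $|B|^{-7/2}G_{a,b}$ is
integrable near $B=0$. Equivalently,
$$
\int_0^\pi\int_1^\infty e^{(a-1/2)\sigma}\,\Phi_{a,b}\,\sin^2\phi\;d\sigma\,d\phi<\infty .
$$
The same is true of $\hat\Phi_{a,b}$, because (\ref{t-int}) gives
$\hat\Phi_{a,b}=O(e^{-(a-1/4)\sigma})$ for small $\theta$. Hence $h=0$. The cases
$\phi=0,\pi$ follow by continuity. \qed

\section{Proof of Magic Identities}\label{proof-section}

Let $\av h=I_{a,b}(h)/I_{a,b}(1)$. This is the mean with respect to a probability
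measure. Given all other vertices, an internal vertex $X$ is distributed with
density proportional to $([XN][XE][XS][XW])^{-1}$. We denote the corresponding
mean by $\av h_X$.

\subsection{Identities at One Vertex}

Put $y_{NE}=\log([XN][XE]/[NE])$, and define $y_{NW},y_{SE},y_{SW}$ similarly. We use
the conformal invariants
\begin{gather*}
p=y_{SW}-y_{NE},\qquad q=y_{NW}-y_{SE},\qquad
r=\log\frac{[XN][XS][EW]}{[XE][XW][NS]},\\
\lambda=y_{NE}+y_{SW}-y_{NW}-y_{SE}=\log\frac{[NW][SE]}{[NE][SW]} .
\end{gather*}

\begin{lem}\label{vertex}
With respect to $\av\cdot_X$, the functions $1,p,q,r$ are pairwise orthogonal, and
$$
\av{\mathcal S_X}_X=\tfrac34\av{p^2+q^2}_X-\tfrac14\lambda^2 .
$$
\end{lem}

\begin{proof}
The points $N,E,S,W$ lie on a two-sphere. So their double transpositions are
realized by conformal maps, and these maps preserve the distribution of $X$. The
functions $1,p,q,r$ transform by the four distinct characters of the Klein
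four-group. This proves orthogonality.

Now apply Theorem \ref{matrix} with $(T,L,B,R)=(N,W,S,E)$, so that
$2\sigma=\lambda$. It gives
$$
\av{\mathcal S_X}_X=\frac{F_{1,2}(0)+F_{2,1}(0)}{F_{1,1}(0)}=\frac{f_2}{f_1}.
$$
With $t=\sqrt{\sigma^2+w}$, it also gives
$$
\av{e^{x(p+q)}}_X=\frac{F_{1,1}(x,-x)}{f_1}
=\frac1{f_1}\int_0^\infty\frac{\sinh2xt}{2xt}\,\chi(w)\,dw .
$$
The second derivative at $x=0$ is $\av{p^2+q^2}_X=\frac43(f_2/f_1+\sigma^2)$.
\end{proof}

\begin{lem}\label{face}
Let $Q$ be a fifth point, and let $f$ be the quadrilateral $X,E,Q,N$. Put
$$
u=\log\frac{[XE][NQ]}{[XQ][NE]},\qquad v=\log\frac{[XN][EQ]}{[XQ][NE]} .
$$
Then $\av{pv}_X=\frac12\av{\mathcal P_f-uv}_X$.
\end{lem}

\begin{proof}
Let $\psi(X)=[XS]^{-1-\epsilon}[XW]^{-1}$ and $\psi'(X)=[XN]^{-1-\epsilon}[XE]^{-1}$.
By (\ref{star}), convolution with $g(1+\epsilon)g(2-\epsilon)[XX']^{\epsilon-2}$
multiplies $\psi$ by $e^{\epsilon y_{SW}}$ and $\psi'$ by $e^{\epsilon y_{NE}}$.
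Hence, for $h(X)=\log([XQ]/[XN])$,
$$
\int h\,\psi\psi'\,\frac{e^{\epsilon y_{SW}}-e^{\epsilon y_{NE}}}\epsilon\,dV
=\frac{g(1+\epsilon)g(2-\epsilon)}\epsilon
\iint\frac{h(X')-h(X)}{[XX']^{2-\epsilon}}\,\psi(X)\psi'(X')\,dV_XdV_{X'} .
$$
We let $\epsilon\to0$. To justify dominated convergence, pass to the chordal
distance on the sphere, and use Lemma \ref{power} together with
$$
\bigl|\log[X'Y]-\log[XY]\bigr|\le
C_\delta[XX']^\delta\bigl([XY]^{-\delta}+[X'Y]^{-\delta}\bigr).
$$
We obtain $\av{ph}_X=\av{\mathcal J}_X$, where
$$
\mathcal J=[XN][XE]\int\frac{h(X')-h(X)}{[XX']^2[X'N][X'E]}\,dV_{X'} .
$$
The function $v+h$ does not depend on $X$. So it remains to prove that
$2\mathcal J+\mathcal P_f-uv=0$.

This expression is conformally invariant. Put $X=\infty$, $N=0$, $E=1$, and let
$U=|Q|^2$, $V=|Q-1|^2$, $\mathcal B=\Bx(\infty,0,1,Q)$. Then $u=\log U$,
$v=\log V$ and $\mathcal P_f=(1-U-V)\mathcal B$. Differentiating with respect to
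$Q$ under the integral sign gives
$$
\tfrac14\square\mathcal J=\mathcal B,\qquad \tfrac14\square\mathcal B=-\frac1{UV}.
$$
By Theorem \ref{matrix} for $a=b=1$,
$$
|Q|\,\mathcal B=\int_{|\sigma|}^\infty\frac{t\,dt}{\cosh t-\cos\phi},
\qquad\sigma=\log|Q| .
$$
Hence $(Q\cdot\nabla+1)\mathcal B=-u/V$. It follows that
$\frac14\square(U\mathcal B)=\mathcal B-(1+u)/V$, and by symmetry
$\frac14\square(V\mathcal B)=\mathcal B-(1+v)/U$. Therefore
$$
\tfrac14\square\mathcal P_f=-2\mathcal B+\frac uV+\frac vU+\frac{U+V-1}{UV}
=-2\mathcal B+\tfrac14\square(uv).
$$
So $2\mathcal J+\mathcal P_f-uv$ is harmonic away from $0$ and $1$. It grows at most
like a power of a logarithm at $0$, $1$ and $\infty$, so it is constant. Each of
its three terms tends to zero as $Q\to0$.
\end{proof}

By reflection, Lemma \ref{face} also holds for the quadrilaterals in the
directions $SW$, $SE$ and $NW$, with $p$ replaced by $-p$, $q$ and $-q$
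respectively.

\subsection{Derivatives with Respect to the Parameters}

We write $p_{ij},q_{ij},\lambda_{ij}$ for the invariants at $X_{ij}$. We abbreviate
$F=F_{a,b}$ and $\partial_k=\partial/\partial\theta_k$, and evaluate all derivatives
at zero. Let $\mathsf a_k$ and $\mathsf b_l$ be the logarithmic derivatives of the
integrand of $G_{a,b}/C_{a,b}$ with respect to $\alpha_k$ and $\beta_l$. In
particular,
\begin{align*}
\mathsf a_1&=\log\frac{[X_{11}L][BR]}{[X_{11}B]},&
\mathsf b_1&=\log\frac{[X_{a1}B]}{[X_{a1}R][BL]},\\
\mathsf a_n&=\log\frac{[X_{ab}R][LT]}{[X_{ab}T]},&
\mathsf b_n&=\log\frac{[X_{1b}T]}{[X_{1b}L][RT]} .
\end{align*}
Put $\Xi=\mathsf a_1+\mathsf b_1$ and $\Xi'=\mathsf a_n+\mathsf b_n$. Then
$\av\Xi=\partial_1F/F$ and $\av{\Xi^2}=\partial_1^2F/F$.

\begin{lem}\label{moments}
The pairs $(\mathsf a_1,\mathsf b_1)$ and $(\mathsf a_n,\mathsf b_n)$ have the same
moments. Moreover, $\av{q_{11}^2}=\av{q_{ab}^2}$, $\av{p_{a1}^2}=\av{p_{1b}^2}$, and
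$$
\sum_{i,j}\av{p_{ij}^2+q_{ij}^2}=(n-1)\,(\partial_1-\partial_2)^2F/F .
$$
\end{lem}

\begin{proof}
Let $k=1$ or $k=n$. Set $\alpha_k=x$, $\beta_k=y$ and all other parameters to zero.
In both cases $C_{a,b}=g(1+x-y)g(1+x)^{a-1}g(1-y)^{a-1}$. So the first statement
follows from Lemma \ref{symmetry}.

The function $\log g(1+x)$ is odd. Hence the covariance matrix of the
$\mathsf a_k,\mathsf b_l$ is the Hessian of $\log G_{a,b}$. By Lemma \ref{symmetry},
it is invariant under separate permutations of the $\mathsf a_k$ and of the
$\mathsf b_l$. The telescoping in the proof of that lemma shows that
$$
\mathsf a_{d-1}-\mathsf a_d=\sum_{i+j=d}q_{ij},\qquad
\mathsf b_{d-1}-\mathsf b_d=\sum_{a+1-i+j=d}p_{ij},\qquad 2\le d\le n .
$$
The vertices in each sum are non-adjacent, so by Lemma \ref{vertex} its terms have
mean zero and are orthogonal. Thus $\sum_{i+j=d}\av{q_{ij}^2}$ does not depend on
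$d$, and similarly for $p$. Finally, $\mathsf a_1-\mathsf a_2=q_{11}$ and
$\mathsf b_1-\mathsf b_2=p_{a1}$ are uncorrelated by symmetry. Therefore
$(\partial_1-\partial_2)^2F/F=\av{q_{11}^2+p_{a1}^2}$.
\end{proof}

\subsection{Summation over the Diagram}

\begin{prop}\label{sum}
We have
$$
\sum_f\av{\mathcal P_f}=\tfrac14\sum_{i,j}\av{\lambda_{ij}^2-p_{ij}^2-q_{ij}^2}
+\av{\Xi^2}-2\sigma\av\Xi .
$$
\end{prop}

\begin{proof}
\emph{Step 1: an identity between logarithms.} For $0\le i\le a$ let
\begin{align*}
v_{ij}&=\log\frac{[X_{ij}X_{i,j+1}][X_{i+1,j}X_{i+1,j+1}]}
{[X_{ij}X_{i+1,j+1}][X_{i+1,j}X_{i,j+1}]}\qquad(0\le j\le b),\\
u_{ij}&=\log\frac{[X_{ij}X_{i+1,j}][X_{i,j+1}X_{i+1,j+1}]}
{[X_{ij}X_{i+1,j+1}][X_{i+1,j}X_{i,j+1}]}\qquad(0<j<b),
\end{align*}
where factors $[LL]$ and $[RR]$ are omitted. Then $u_{0j}=u_{aj}=0$, and
$v_{i0}=v_{ib}=0$ for $0<i<a$. Put $\eta=q-p$ and $\zeta=-p-q$, so that
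\begin{align*}
y_{NE}-y_{SE}&=\tfrac12(\eta+\lambda),& y_{NW}-y_{SW}&=\tfrac12(\eta-\lambda),\\
y_{NE}-y_{NW}&=\tfrac12(\zeta+\lambda),& y_{SE}-y_{SW}&=\tfrac12(\zeta-\lambda).
\end{align*}
Take a side $e$ of a face and add the functions $y$ of that face at the two ends of
$e$. The result is $2\log[e]+v$ if $e$ is horizontal and $2\log[e]+u$ if $e$ is
vertical. Comparing the two faces along an edge, we get
\begin{align}
v_{ij}-v_{i,j-1}&=\tfrac12(\eta_{ij}+\lambda_{ij})
+\tfrac12(\eta_{i+1,j}-\lambda_{i+1,j}),&&0\le i<a,\ 1\le j\le b,\label{H}\\
u_{ij}-u_{i-1,j}&=\tfrac12(\zeta_{ij}+\lambda_{ij})
+\tfrac12(\zeta_{i,j+1}-\lambda_{i,j+1}),&&1\le i\le a,\ 1\le j<b.\label{V}
\end{align}
For $i=0$, one checks directly that (\ref{H}) holds with the first bracket omitted.

Let $V_{ij}=\sum_{m=0}^{i-1}v_{mj}$. Summing (\ref{H}) along a row gives
$$
\tfrac12\lambda_{ij}=\tfrac12\eta_{ij}+\sum_{m=1}^{i-1}\eta_{mj}-V_{ij}+V_{i,j-1}.
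$$
Multiply by $\frac12\lambda_{ij}$ and sum over all internal vertices. Sum by parts
in $j$, substitute (\ref{V}), and then sum by parts in $i$. Since $V_{i0}=v_{00}$
and $V_{ib}=v_{0b}$, the result is
\begin{multline}\label{parts}
\tfrac14\sum_{i,j}\lambda_{ij}^2=\sum_fu_fv_f
+\tfrac12\sum_{i,j}\eta_{ij}\Bigl(\tfrac12\lambda_{ij}+\sum_{m>i}\lambda_{mj}\Bigr)
+\tfrac12\sum_{i,j}\zeta_{ij}(V_{ij}+V_{i,j-1})\\
+v_{00}\sum_i\tfrac12(\lambda_{i1}-\zeta_{i1})
-v_{0b}\sum_i\tfrac12(\lambda_{ib}+\zeta_{ib}),
\end{multline}
where $f$ runs over the inner faces. We now take means.

\emph{Step 2: the last line.} The two sums telescope to $\Xi$ and $\Xi'$. Also
$$
v_{00}=-\mathsf a_1+\log\frac{[BR]}{[BL]},\qquad
v_{0b}=\mathsf b_n-\log\frac{[LT]}{[RT]} .
$$
By Lemma \ref{moments}, the last line of (\ref{parts}) has mean
$-\av{\Xi^2}+2\sigma\av\Xi$.

\emph{Step 3: the terms with $\eta$ and $\zeta$.} Fix $X=X_{ij}$, and write
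$h\equiv h'$ if $h-h'$ does not depend on $X$. By Lemma \ref{vertex}, such functions
have the same mean against $p_{ij}$ and $q_{ij}$. Denote the functions $v$ of the
four faces at $X$ by $v_{NE},v_{NW},v_{SE},v_{SW}$. Then
$$
v_{NE}\equiv\log\frac{[XN]}{[XX_{i+1,j+1}]},\qquad
v_{SE}\equiv\log\frac{[XS]}{[XX_{i+1,j-1}]},
$$
and similarly on the west side. Since $\eta\equiv2\log([XN]/[XS])$, we find
$$
\tfrac12\lambda_{ij}+\sum_{m>i}\lambda_{mj}\equiv\tfrac12\eta+v_{SE}-v_{NE},\qquad
V_{ij}+V_{i,j-1}\equiv v_{NW}+v_{SW}.
$$
(For $i=a$, both sides of the first relation are $\equiv0$.) So the two middle terms
of (\ref{parts}) have mean
$\frac14\sum\av{p^2+q^2}+\frac12\Sigma_1-\frac12\Sigma_2$, where
\begin{align*}
\Sigma_1&=\sum_X\av{p\,v_{NE}-p\,v_{SW}+q\,v_{SE}-q\,v_{NW}},\\
\Sigma_2&=\sum_X\av{p\,v_{NW}+p\,v_{SE}+q\,v_{NE}+q\,v_{SW}} .
\end{align*}

If a face at $X$ is not inner, its corner opposite to $X$ coincides with a neighbor
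of $X$. When that neighbor is $N$ or $S$, the function $v$ of the face is
$\equiv0$. When it is $E$ or $W$, we have
\begin{equation}\label{boundary}
v_{NE}\equiv\tfrac12(r+q),\quad v_{SW}\equiv\tfrac12(r-q),\quad
v_{SE}\equiv\tfrac12(r+p),\quad v_{NW}\equiv\tfrac12(r-p),
\end{equation}
according to the direction of the face. By Lemma \ref{vertex}, such faces contribute
nothing to $\Sigma_1$. By Lemma \ref{face}, each of the four corners of an inner
face contributes $\frac12\av{\mathcal P_f-u_fv_f}$. Hence
$\frac12\Sigma_1=\sum_f\av{\mathcal P_f-u_fv_f}$.

It remains to show that $\Sigma_2=0$. Let $X'=X_{i,j+1}$ be internal, and mark its
quantities by a prime. Up to terms independent of $X$, we have $p'\equiv v_{NW}$
and $q'\equiv-v_{NE}$. Up to terms independent of $X'$, we have $p\equiv-v'_{SE}$
and $q\equiv v'_{SW}$. Therefore
$$
\av{p\,v_{NW}}=\av{pp'}=-\av{p'v'_{SE}},\qquad
\av{q\,v_{NE}}=-\av{qq'}=-\av{q'v'_{SW}} .
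$$
So everything in $\Sigma_2$ cancels, except for the northern faces of the top row
and the southern faces of the bottom row. Of these, only the four corner faces
contribute. By (\ref{boundary}) and Lemma \ref{moments},
$$
\Sigma_2=\tfrac12\av{-p_{1b}^2+q_{ab}^2+p_{a1}^2-q_{11}^2}=0 .
$$
Substituting into (\ref{parts}), the terms $\av{u_fv_f}$ cancel, and the proposition
follows.
\end{proof}

\subsection{Proof of Theorem \ref{magic}}

Add Proposition \ref{sum} to the formula for $\mathcal S_X$ in Lemma \ref{vertex},
summed over all $X$. The terms $\lambda_{ij}^2$ cancel, leaving
$$
\mathcal N_{a,b}/F=\tfrac12\sum_{i,j}\av{p_{ij}^2+q_{ij}^2}+\av{\Xi^2}-2\sigma\av\Xi .
$$
By Lemma \ref{moments}, this says that
\begin{equation}\label{operator}
\mathcal N_{a,b}=\Bigl(\frac{n-1}2(\partial_1-\partial_2)^2+\partial_1^2
-2\sigma\partial_1\Bigr)F_{a,b}(\theta)\Big|_{\theta=0}.
\end{equation}

Now apply Theorem \ref{matrix}. Let $h_k=(UHU^*)_{kk}$, and let $\BB E$ denote the
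mean over $U(n)$. Then
$$
\BB E\,h_1=\frac{\tr H}n,\qquad
\BB E\,h_1^2=\frac{(\tr H)^2+\tr H^2}{n(n+1)},\qquad
\BB E\,h_1^2+(n-1)\,\BB E\,h_1h_2=\frac{(\tr H)^2}n .
$$
So the operator in (\ref{operator}) sends $\mathcal I(\theta,H)$ to
$\frac1n\tr(H^2-2\sigma H)$. Since
\begin{equation}\label{square}
H^2-2\sigma H=\begin{pmatrix}MM^*&0\\0&M^*M\end{pmatrix},
\end{equation}
we obtain
$$
\mathcal N_{a,b}=\frac2n\,c_{a,b}\int\tr(MM^*)\det\chi(MM^*)\,dM .
$$
Use (\ref{andreief}) with $\kappa=(0,\dots,0,1)$. The indices $i_q$ are those in the
theorem, and $\prod_qi_q!\,(i_q-1)!=n(n-1)\prod_{k=b-a}^{n-1}k!$. Hence the right
side equals $2(n-1)D_{i_1,\dots,i_a}$. \qed

\medskip

Theorem \ref{matrix} also realizes every ladder determinant, and so every term in
the expansion of the octagon, as an integral over a single fishnet diagram.

\begin{cor}
Let $a\le b$ and $i_1>b-a$. Then $D_{i_1,\dots,i_a}=I_{a,b}(h)$, where $h$ is a
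polynomial in the $\log[e]$ and in the logarithms of the distances between
external points.
\end{cor}

\begin{proof}
By (\ref{andreief}), the determinant is a multiple of
$\int s_\kappa(MM^*)\det\chi(MM^*)\,dM$ for some $\kappa$. By (\ref{square}),
$s_\kappa(MM^*)$ is a symmetric polynomial in the eigenvalues of $H$, with
coefficients in $\BB Q[\sigma]$. Applying the Cauchy--Binet formula to
$\det(e^{\theta_ks_j})$ gives
$\mathcal I(\theta,H)=\sum_\mu c_\mu s_\mu(\theta)s_\mu(H)$, where $c_\mu>0$ for every
partition $\mu$ with at most $n$ parts. So the derivatives of $\mathcal I$ at
$\theta=0$ span all symmetric polynomials in these eigenvalues. Each derivative of
$F_{a,b}$ at $\theta=0$ has the stated form.
\end{proof}

\end{document}
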